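\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ssi}{\subseteq_i}
\newcommand{\gem}{\mathrm{gem}}
\newcommand{\dia}{\mathrm{diamond}}
\newcommand{\cP}{\widetilde P}
\newcommand{\nto}{\not\to}
\newcommand{\clm}[2]{\medskip\noindent{\em Claim #1. #2}\par\noindent}

\title{Clique-width and Well-Quasi-Ordering of Bigenic Graph Classes: The Complete Dichotomies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Dabrowski, Lozin and Paulusma proved that $(K_3,H)$-free graphs have bounded clique-width and are well-quasi-ordered by the induced subgraph relation when $H$ is $P_2+P_4$ or $P_1+P_5$. We extend both conclusions to $(K_3,P_7,S_{1,2,3})$-free graphs, and we bound the clique-width of $(K_3,S_{1,2,3})$-free and $(K_3,P_1+S_{1,1,3})$-free graphs. Our technique reduces such questions to the study of one explicit family of graphs, called arrays. It also settles every other open case for two forbidden induced subgraphs. This completes the classification of bigenic classes both for clique-width and for well-quasi-ordering, and proves the conjecture of Lozin, Razgon and Zamaraev for these classes.
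\end{abstract}

\section{Introduction}\label{s-intro}

A graph class is {\em hereditary} if it is closed under vertex deletion. It is {\em well-quasi-ordered} (wqo) if it contains no infinite antichain for the induced subgraph relation, and it has {\em bounded clique-width} if a fixed number of labels suffices to build each of its members. Both properties express that the class has a simple structure. The second also yields polynomial-time algorithms for problems such as {\sc Colouring} and {\sc Graph Isomorphism}; see the survey~\cite{DJP}.

Daligault, Rao and Thomass\'e~\cite{DRT} asked whether the first property implies the second. Lozin, Razgon and Zamaraev found a counterexample with infinitely many minimal forbidden induced subgraphs, and proposed the following.

\begin{conjecture}[\cite{LRZ}]\label{c-f}
Every wqo class defined by finitely many forbidden induced subgraphs has bounded clique-width.
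\end{conjecture}

Duron, M\"ahlmann and Toru\'nczyk~\cite{DMT} recently proved that hereditary {\em labelled} wqo classes have bounded clique-width. This does not settle the conjecture, as a finitely defined class can be wqo without being labelled wqo~\cite{BEV}.

Classes defined by two forbidden induced subgraphs are called {\em bigenic}. Dabrowski, Lozin and Paulusma~\cite{DLP} proved that $(K_3,H)$-free graphs are labelled wqo and have bounded clique-width for $H\in\{P_2+P_4,P_1+P_5\}$. Up to equivalence, this left six bigenic classes open for well-quasi-ordering and six for clique-width. Bonamy et al.~\cite{BBDJPP} reduced the second number to five by showing that $(\gem,P_1+2P_2)$-free graphs have unbounded clique-width. To our knowledge, no further case has been settled.

\medskip\noindent
{\bf Our Results.} We resolve all of these cases.

\begin{theorem}\label{t-main}
The following statements hold.
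\begin{enumerate}[(i)]
\item The class of $(K_3,P_7,S_{1,2,3})$-free graphs is labelled wqo and has bounded clique-width.
\item The class of $(H_1,H_2)$-free graphs has bounded clique-width if $(H_1,H_2)$ is $(K_3,S_{1,2,3})$, $(K_3,P_1+S_{1,1,3})$, $(\dia,P_1+P_5)$, $(\dia,P_1+P_2+P_3)$ or $(\gem,P_2+P_3)$.
\item It is labelled wqo if $(H_1,H_2)$ is $(\gem,P_5)$, $(\gem,P_1+P_4)$ or $(\dia,P_1+2P_2)$. It is not wqo if $(H_1,H_2)=(\gem,P_2+P_3)$.
\end{enumerate}
\end{theorem}

Each of $P_2+P_4$ and $P_1+P_5$ is an induced subgraph of both $P_7$ and $S_{1,2,3}$, so part~(i) contains the main theorem of~\cite{DLP}.

In Section~\ref{s-arrays} we show that a hereditary class that excludes all arrays of some size is labelled wqo and has bounded clique-width. We also give a criterion for clique-width that tolerates some arrays. In Section~\ref{s-main} we apply these criteria. Arrays combine the patterns of Brignall and Cocks~\cite{BC} with the periodic antichains of Atminas, Lozin and Moshkov~\cite{ALM}.

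We rely on two recent preprints: the Separator Lemma of~\cite{DMT} and a theorem of Dumas and Lopez~\cite{DL}. Playing the Separator Lemma against a well-linked set is the strategy of~\cite{DMT}. There, labelled well-quasi-ordering is assumed in the last step, and Lemma~\ref{l-path} below is our replacement for that assumption. The use of factorisation trees follows Lopez~\cite{Lo}. We do not compute explicit bounds on the clique-width.

\medskip\noindent
{\bf Dichotomies.} It was asked in~\cite{DLP} whether triangle-free graphs obey the same clique-width dichotomy as bipartite graphs~\cite{DP}. With the cases listed in~\cite{DLP}, Theorem~\ref{t-main} shows that they do.

\begin{theorem}\label{t-tri}
The class of $(K_3,H)$-free graphs has bounded clique-width if and only if $H$ is edgeless or is an induced subgraph of $K_{1,3}+3P_1$, $K_{1,3}+P_2$, $P_1+S_{1,1,3}$ or $S_{1,2,3}$.
\end{theorem}

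Section~\ref{s-con} states the two full dichotomies for bigenic classes.

\section{Preliminaries}\label{s-pre}

Graphs are finite and simple, and $[n]=\{1,\ldots,n\}$. A graph {\em contains} $H$ if $H$ is an induced subgraph of it, written $H\ssi G$; otherwise it is {\em $H$-free}. We use $+$ for disjoint union. The tree $S_{h,i,j}$ consists of a centre and three legs with $h$, $i$ and $j$ further vertices. The {\em diamond} is $\overline{2P_1+P_2}$ and the {\em gem} is $\overline{P_1+P_4}$. A vertex outside a set $X$ is {\em complete} to $X$ if it is adjacent to all of $X$, {\em anti-complete} if it is adjacent to none of $X$, and {\em distinguishes} $X$ otherwise. A graph is {\em prime} if every proper vertex subset of size at least two is distinguished by some vertex.

A {\em bipartite complementation} exchanges edges and non-edges between two disjoint sets. Applied to the two sides of a bipartite graph, it gives the {\em bipartite complement}. The {\em co-path} $\cP_n$ is the bipartite complement of $P_n$. Its vertices are $p_1,\ldots,p_n$, and $p_ip_j$ is an edge when $|i-j|$ is odd and at least~$3$. Each of $P_7$ and $S_{1,2,3}$ is isomorphic to its bipartite complement.

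To name induced subgraphs, we write a path as the string of its vertices. We write $[v;Q_1,Q_2,Q_3]$ for the subdivided claw with centre $v$ and legs $Q_1,Q_2,Q_3$, and $(v;Q)$ for the gem in which $v$ is complete to the path $Q$.

\subsection{Clique-width}

For disjoint vertex sets $X,Y$, let $\rk(X,Y)$ be the rank over $\mathrm{GF}(2)$ of their adjacency matrix. The {\em rank} of $Z\subseteq V(G)$ is $\rk(Z,V(G)\setminus Z)$. A {\em rank-decomposition} of $G$ is a subcubic tree whose leaves are the vertices of $G$. Its {\em width} is the largest rank of a set cut off by an edge, and the {\em rank-width} of $G$ is the least such width. A set $W$ is {\em well-linked} if every $Z\subseteq V(G)$ has rank at least $\min(|W\cap Z|,|W\setminus Z|)$.

\begin{lemma}[\cite{OS}]\label{l-os}
A class has bounded clique-width if and only if it has bounded rank-width. A graph of rank-width greater than $k$ has a well-linked set of size~$k$.
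\end{lemma}

We also use three known facts.
\begin{enumerate}[\bf F{a}ct 1.]
\item A hereditary class has bounded clique-width if its prime members do~\cite{CO}.
\item Bipartite graphs that are $S_{1,2,3}$-free or $(P_1+S_{1,1,3})$-free have bounded clique-width~\cite{DP,Lz}.
\item The $(\dia,3P_1+P_2)$-free graphs have bounded clique-width~\cite{DHP}.
\end{enumerate}

An {\em $(m,r)$-pattern} is a graph on $[m]\times[r]$ with the following properties. Each layer $[m]\times\{j\}$ is a clique or an independent set. Non-consecutive layers are complete or anti-complete to each other. For each $j<r$ there is a relation $\lhd\in\{=,\neq,<,\leq,>,\geq\}$ such that $(s,j)$ is adjacent to $(t,j+1)$ if and only if $s\lhd t$.

\begin{lemma}[Separator Lemma~\cite{DMT}]\label{l-sep}
Suppose that, for some $m$ and $r$, no graph in a class ${\cal G}$ contains an $(m,r)$-pattern. Then there are a function $f$ and an integer $\kappa$ with the following property. For all $M$, all $G\in{\cal G}$ and all $W\subseteq V(G)$ with $|W|\geq f(M)$, there is a partition $X_1,\ldots,X_M$ of $V(G)$ such that every part meets $W$ and $\rk(X_{<\alpha},X_{>\alpha})\leq\kappa$ for all $\alpha$.
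\end{lemma}
Here $X_{<\alpha}$ and $X_{>\alpha}$ are the unions of the parts before and after $X_\alpha$.

\subsection{Well-quasi-orderability}

A class is {\em labelled wqo} if it stays wqo when its vertices receive arbitrary labels from any fixed well-quasi-order and embeddings may not decrease labels. Higman's Lemma~\cite{Hi} states that finite sequences over a well-quasi-order are well-quasi-ordered by the subsequence relation. Hence taking disjoint unions preserves being labelled wqo. So does applying a bounded number of bipartite complementations~\cite{DLP16}.

A class has {\em bounded linear clique-width} if, for some $k$, each member has the following description (see~\cite{GW}). There are a vertex order $v_1,\ldots,v_n$, labels $\lambda_i\in[k]$, sets $S_i\subseteq[k]$ and maps $\rho_i:[k]\to[k]$ such that, for $i<j$, the vertices $v_i,v_j$ are adjacent if and only if $\rho_{j-1}\cdots\rho_{i+1}(\lambda_i)\in S_j$.

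\begin{lemma}[\cite{DL}]\label{l-dl}
If a hereditary class of bounded clique-width is not labelled wqo, then it has a subclass of bounded linear clique-width that is not labelled wqo.
\end{lemma}

\begin{lemma}[Simon~\cite{Si}]\label{l-simon}
Every word over a finite monoid has a factorisation tree whose height is bounded in terms of the monoid. This is a rooted tree of intervals in which the root is the whole word, the leaves are single positions, and the children of a node partition it. If a node has more than two children, then they all have the same product, and this product is idempotent.
\end{lemma}

\section{Arrays}\label{s-arrays}

We first define arrays and show how they arise. We then prove the two criteria.

\subsection{Arrays and Skeletons}

Let $\to$ be a binary relation on $[r]$. Its {\em $(m,r)$-array} has a vertex $i^s$ for each {\em column} $i\in[r]$ and each {\em row} $s\in[m]$. Order the vertices row by row. If $i^s$ precedes $j^t$, then they are adjacent if and only if $i\to j$, with one exception:
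\[ i^s \mbox{ and } (i+1)^s \mbox{ are adjacent if and only if } i\nto i+1. \]
Thus column $i$ is a clique if $i\to i$ and is independent otherwise. Reading the vertices backwards gives another array, and we call this symmetry {\em reversal}. An array is {\em flat} if $i\to j$ and $j\to i$ are equivalent whenever $|i-j|\geq2$.

The {\em skeleton} of the array is the graph on $[r]$ whose edges are the {\em links} $i(i+1)$ and the {\em chords} $ij$ with $j\geq i+2$ and $i\to j$. Such a chord has {\em length} $j-i$. A {\em realisation} is obtained from the skeleton by deleting any set of links. When we name a subgraph of a realisation, the links that it does not use are deleted.

\begin{lemma}\label{l-real}
If $m\geq r$, then an $(m,r)$-array contains every realisation of its skeleton. Every $(m+r,r)$-pattern contains a flat $(m,r)$-array.
\end{lemma}
\begin{proof}
Choose vertices $i^{s_i}$ with $s_1=1$ and $s_{i+1}\in\{s_i,s_i+1\}$. The chords are always present, and the choice of $s_{i+1}$ decides whether the $i$th link is.

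In a pattern, take $j^s=(s+o_j,j)$. Here $o_1=r$, and $o_{j+1}=o_j-1$ if the $j$th relation is $\leq$ or $>$, while $o_{j+1}=o_j$ otherwise. All relations then lie in $\{=,\neq,<,\geq\}$. Each of these takes opposite values for $s=t$ and $s<t$, as an array requires.\qed
\end{proof}

\subsection{Layerings}

Give a graph $G$ a colouring $\chi:V(G)\to[q]$, and let $\Rightarrow$ be a relation on $[q]$. An ordered pair $(u,v)$ of distinct vertices is an {\em arc} if exactly one of $uv\in E(G)$ and $\chi(u)\Rightarrow\chi(v)$ holds. These data and a {\em height} function $h:V(G)\to\mathbb Z$ form a {\em $q$-layering} if $h(v)\leq h(u)+1$ for every arc $(u,v)$. In other words, colours determine adjacency between vertices whose heights differ by at least two.

For an interval $J$ of integers, a {\em $J$-cut} is a vertex set that contains all vertices of height below $J$ and none of height above $J$. A set that no arc leaves has rank at most $q$. Let $J^+$ be $J$ extended by one integer at each end. The definition gives the following.

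\medskip\noindent
$(*)$ {\em If the subgraph induced by the vertices with heights in $J^+$ has a $J$-cut of rank $K$, then $G$ has a $J$-cut of rank at most $K+2q$.}

\begin{lemma}\label{l-path}
Let $G$ have a $q$-layering, let $g\geq1$, and let $J$ be an interval of $mq^r(r+g)$ integers. Then either some $J$-cut is left by no arc, or $G$ contains an $(m,r)$-array with the following properties. Its heights lie in $J$, and at least $g$ integers lie above all heights of one row and below all heights of the next. Each column $i$ has a single colour $\gamma_i$, and $i\to j$ if and only if $\gamma_i\Rightarrow\gamma_j$.
\end{lemma}
\begin{proof}
Let $J=[n]$. Consider the vertices reachable along arcs from those of height at most $0$. If none has height above $n$, they form the required cut. Otherwise take a shortest directed path from height at most $0$ to height above $n$.

For $t=0,r+g,2(r+g),\ldots$, take the $r$ vertices that follow the last vertex of height at most $t$ on this path. Their heights lie in $[t+1,t+r]$. We obtain $mq^r$ subpaths, and $m$ of them have the same sequence of colours. Use these as rows. As the path is shortest, a vertex sends an arc to a later vertex of the path only if the two are consecutive. So the rows induce an array.\qed
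\end{proof}

\subsection{Arrays, Clique-width and Well-quasi-orderability}

Suppose that $G$ contains a $(2m+2,r)$-array. Let $L$ consist of its first $m$ rows and $R$ of its last $m$ rows, and let $L_i$ and $R_i$ be their parts in column $i$. A {\em zone} is a set $U\subseteq V(G)\setminus(L\cup R)$ that contains the two middle rows and has no vertex that distinguishes a set $L_i$ or $R_i$.

A vertex of $U$ outside the array is an {\em early copy} of column $j$ if its neighbours in the array are those that column $j$ would have in a new row inserted directly after $L$. A {\em late copy} is defined in the same way, with the new row directly before $R$. The zone is {\em $k$-split} if there are a column $j$ and a set $Z\subseteq U$ such that $\rk(Z,U\setminus Z)\leq k$ and $Z$ contains every early copy of $j$ and no late copy of $j$.

\begin{theorem}\label{t-split}
Let ${\cal G}$ be a hereditary class. Suppose that no graph in ${\cal G}$ contains a flat $(m,r)$-array, and that every zone of every $(2m+2,r)$-array in a graph of ${\cal G}$ is $k$-split. Then ${\cal G}$ has bounded clique-width.
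\end{theorem}
\begin{proof}
We first find cuts of small rank in layered graphs.

\clm{1}{For each $q$ there are $n_q$ and $K_q$ such that every $q$-layered graph in ${\cal G}$ has a $J$-cut of rank at most $K_q$, for every interval $J$ of $n_q$ integers.}
We use induction on $q$, the case $q=0$ being trivial. Apply Lemma~\ref{l-path} with $2m+2$ rows and $g=n_{q-1}+4$, and let $n_q$ be the resulting length. We may assume that we obtain an array. Let $t_1$ be the largest height in $L$ and $t_2$ the smallest height in $R$. The vertices with heights in $[t_1+2,t_2-2]$ form a zone $U$. Let $Z$ and $j$ witness that it is $k$-split.

Let $J_1$ and $J_2$ consist of the first and the last $n_{q-1}$ integers of $[t_1+3,t_2-3]$. A vertex of colour $\gamma_j$ is an early copy of $j$ if its height is in $J_1^+$, and a late copy if its height is in $J_2^+$. So this colour is missing from $U\setminus Z$ at the heights in $J_1^+$, and from $Z$ at the heights in $J_2^+$. By induction and $(*)$, the graph $G[U\setminus Z]$ has a $J_1$-cut and $G[Z]$ has a $J_2$-cut, each of rank at most $K_{q-1}+2q$. Their union is a $[t_1+3,t_2-3]$-cut of $G[U]$ of rank at most $2(K_{q-1}+2q+k)$. One more application of $(*)$ proves Claim~1.

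\medskip
By Lemma~\ref{l-real}, the Separator Lemma applies to ${\cal G}$. Let it give $f$ and $\kappa$. Put $q=4^\kappa$, $n=n_q$, $K=K_q$ and $t=2(n+2K+2)$. Let $M$ be such that every colouring of the pairs of $[M]$ with $2^q$ colours has a monochromatic set of size $t$. Suppose that $G\in{\cal G}$ has a well-linked set $W$ of size $f(M)$, and take the partition $X_1,\ldots,X_M$.

For each $\alpha$, number the neighbourhoods in $X_{>\alpha}$ of the vertices of $X_{<\alpha}$, obtaining a map $\ell_\alpha:X_{<\alpha}\to[2^\kappa]$. Define $\ell'_\alpha:X_{>\alpha}\to[2^\kappa]$ symmetrically. For $\alpha<\beta$, the adjacency of $u\in X_{<\alpha}$ and $v\in X_{>\beta}$ is a function of $(\ell_\alpha(u),\ell'_\beta(v))$. Choose $\alpha_1<\cdots<\alpha_t$ such that this function is the same for all pairs of chosen indices.

For $v\in X_\beta$, let $i(v)$ be the number of chosen indices that are at most $\beta$. If $i(v)=i$, colour $v$ by $(\ell_{\alpha_{i+1}}(v),\ell'_{\alpha_{i-1}}(v))$, filling undefined entries arbitrarily. Colours then determine adjacency whenever $i(v)\geq i(u)+3$. So $h(v)=\lfloor i(v)/2\rfloor$ gives a $q$-layering, and $W$ has a vertex at each height $0,\ldots,n+2K+2$. By Claim~1 there is a $[K+1,K+n]$-cut of rank at most $K$. It has more than $K$ vertices of $W$ on each side, a contradiction. Lemma~\ref{l-os} completes the proof.\qed
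\end{proof}

\begin{theorem}\label{t-free}
Let ${\cal G}$ be a hereditary class in which no graph contains an $(m,r)$-array. Then ${\cal G}$ has bounded clique-width and is labelled wqo.
\end{theorem}
\begin{proof}
The first statement follows from Theorem~\ref{t-split}. By Lemma~\ref{l-dl}, it remains to show that every subclass ${\cal D}$ of bounded linear clique-width is labelled wqo. Describe each $G\in{\cal D}$ with $k$ labels as in Section~\ref{s-pre}, and take a factorisation tree of the word $\rho_1,\ldots,\rho_n$ from Lemma~\ref{l-simon}. Let ${\cal D}_t$ consist of the induced subgraphs of the graphs $G[I]$, where $I$ is a node of height at most $t$. We show by induction that ${\cal D}_t$ is labelled wqo. This is clear for leaves.

Let ${\cal D}_t^p$ consist of the graphs induced by subsets of at most $p$ consecutive children of a node of height at most $t+1$. These arise from disjoint unions of graphs in ${\cal D}_t$ by at most $kp$ bipartite complementations, so ${\cal D}_t^p$ is labelled wqo. This covers nodes with two children.

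Now let the children $I_1,I_2,\ldots$ of a node have the same idempotent product $\varepsilon$. Give $v\in I_s$ height $s$. Let $\lambda(v)$ be its label at the end of $I_s$, and let $S(v)$ be the set of labels at the start of $I_s$ whose vertices become adjacent to $v$. If $h(v)\geq h(u)+2$, then $uv$ is an edge if and only if $\varepsilon(\lambda(u))\in S(v)$. So the colours $(\varepsilon,\lambda(v),S(v))$ give a $q$-layering, where $q$ and $\Rightarrow$ depend only on $k$.

Let $p=mq^r(r+1)$. By Lemma~\ref{l-path}, for each $j\geq0$ there is a $[jp+1,jp+p]$-cut that no arc leaves. These cuts are nested, so they divide the graph into a sequence of pieces from ${\cal D}_t^{2p}$. Adjacency between different pieces is determined by colours and by the order of the pieces. We add the colours to the labels and apply Higman's Lemma. It follows that ${\cal D}_{t+1}$ is labelled wqo.\qed
\end{proof}

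\section{Applications of the Criteria}\label{s-main}

We now prove Theorem~\ref{t-main}. Throughout, $N=70$, and the letters $y,z,a,b,c,d,e$, when used for columns, denote consecutive columns in this order.

\subsection{Triangle-Free Graphs}

\begin{lemma}\label{l-s123}
A triangle-free skeleton with $r\geq12$ columns has a realisation that contains $S_{1,2,3}$, $P_{r-5}$ or $\cP_{r-5}$.
\end{lemma}
\begin{proof}
Suppose that no realisation contains $S_{1,2,3}$. There are no chords of length~$2$, and no column is joined to two consecutive columns. In Claims~1 and~2 we number seven consecutive columns $1,\ldots,7$.

\clm{1}{If $25$ is a chord, then so is $36$, and conversely.}
By reversal it suffices to prove the first part. Suppose that $25$ is a chord and $36$ is not. The other possible chords are $14$, $16$ and those at~$7$. The table gives an $S_{1,2,3}$ in every case. A dash marks a case with a triangle.
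\[
\begin{array}{c|c|c|c|c}
\mbox{chords at }7&\mbox{neither }14,16&14\mbox{ only}&16\mbox{ only}&14\mbox{ and }16\\\hline
\mbox{none}&[2;1,34,567]&[2;3,14,567]&[2;5,34,167]&[6;7,14,523]\\
47&[2;1,56,347]&[4;1,76,325]&[2;5,16,347]&[4;7,16,325]\\
37&[2;1,54,376]&[2;5,14,376]&[3;4,25,761]&[1;4,25,673]\\
27&[2;1,76,543]&[2;5,76,143]&[2;5,34,761]&[4;3,16,527]\\
27,47&[2;1,56,743]&[2;3,56,741]&[2;5,16,743]&[4;3,16,725]\\
17&[2;5,34,176]&[4;3,52,176]&-&-\\
17,37&[7;6,34,125]&[7;6,14,325]&-&-\\
17,47&[7;6,43,125]&-&-&-
\end{array}
\]

\clm{2}{If the seven columns span no chord of length $3$, then $26$ is not a chord.}
Suppose that it is. The other possible chords are $15$, $37$ and $17$. Up to reversal, they include neither of $15,37$, only $15$, or both. If $17$ is absent, these cases give $[2;1,67,345]$, $[2;3,67,154]$ and $[6;2,51,734]$. If it is present, they give $[2;6,17,345]$, $[1;7,26,543]$ and $[1;5,26,734]$.

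\clm{3}{No $\ell+2$ consecutive columns span a shortest chord of length $\ell\geq5$.}
Otherwise, up to reversal, number them $-1,0,\ldots,\ell$ so that $0\ell$ is a chord. The only other possible chord joins $-1$ and $\ell-1$. Take centre $0$ and the leg $1,2,3$. If that chord is absent, add the legs $(-1)$ and $(\ell,\ell-1)$. If it is present, add the legs $(\ell)$ and $(-1,\ell-1)$.

\medskip
By Claim~1, either all or none of the pairs at distance $3$ in $[2,r-1]$ are chords. If none is, then by Claims~2 and~3 the only possible chord in $[3,r-2]$ joins its two ends. So $[3,r-3]$ induces $P_{r-5}$.

Suppose that all are chords. Take a closest non-adjacent pair at odd distance $\ell\geq5$ in $[2,r-1]$, if one exists. Unless it is $\{2,r-1\}$, it lies among $\ell+2$ consecutive columns of $[2,r-1]$. Any two of these at even distance have a common neighbour, so they are non-adjacent. Hence we can take bipartite complements of the realisations on these columns, and the argument for Claim~3 yields an $S_{1,2,3}$. Its bipartite complement is again $S_{1,2,3}$, a contradiction. So $[3,r-3]$ induces a complete bipartite graph, and deleting all links gives $\cP_{r-5}$.\qed
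\end{proof}

Since $\cP_7=P_7$, Lemmas~\ref{l-real} and~\ref{l-s123} show that no $(K_3,P_7,S_{1,2,3})$-free graph contains a $(12,12)$-array. So Theorem~\ref{t-free} proves Theorem~\ref{t-main}(i).

To allow $P_7$, we must deal with long paths and co-paths. For bipartite graphs this was done by Lozin~\cite{Lz}. A {\em strip} is a set of at least $N$ vertices that induces a path, an even cycle or the bipartite complement of one of these, and whose two sides are not distinguished by any vertex outside the set.

\begin{lemma}\label{l-strip}
Let $G$ be a prime $(K_3,S_{1,2,3})$-free graph that is not a cycle. Then every induced $P_N$ or $\cP_N$ lies in a strip, and distinct strips are disjoint.
\end{lemma}
\begin{proof}
The {\em trace} of a vertex $v$ on a path $P=p_1\cdots p_n$ not containing it is the set $I$ of indices of its neighbours. Claims~1 and~2 hold in any $(K_3,S_{1,2,3})$-free graph, for $n\geq20$.

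\clm{1}{The trace is a parity class of $[n]$, a subset of $\{1,n\}$, or the index set of the neighbours of some $p_i$ on $P$.}
Suppose that $\max I-\min I\geq9$. Each $i\in I$ then has some $j\in I$ with $|i-j|\geq5$. Let $p_{j'}$ be a neighbour of $p_j$ on $P$. If $2\leq i\leq n-2$, then $i+2\in I$, as otherwise we have $[p_i;p_{i-1},p_{i+1}p_{i+2},vp_jp_{j'}]$. Symmetrically, $i-2\in I$ if $3\leq i\leq n-1$. So $I$ is a parity class or $\{1,n\}$.

Otherwise, if $I\neq\emptyset$, we may assume that $k=\max I\leq n-3$. If $k\leq2$ we are done. If $k\geq3$, let $Q=p_{k+1}p_{k+2}p_{k+3}$. Then $k-2\in I$, because of $[p_k;v,p_{k-1}p_{k-2},Q]$. No $j\leq k-3$ is in $I$, because of $[p_k;p_{k-1},vp_j,Q]$. So $I=\{k-2,k\}$.

\clm{2}{If $v$ and $p_i$ have the same neighbours on $P$, then no vertex distinguishes them.}
Exchanging $v$ and $p_i$ if necessary, suppose that $w$ is adjacent to $v$ and not to $p_i$. If $I$ is the trace of $w$ on $P$, then both $I$ and $I\cup\{i\}$ satisfy Claim~1. Up to reversing $P$, it follows that $i\leq4$ and $I\subseteq\{i-2,n\}$. This gives $[p_{i+1};p_i,vw,p_{i+2}p_{i+3}p_{i+4}]$.

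\clm{3}{A vertex $v$ outside a co-path with $n\geq N$ vertices has neighbours on at most one side of it.}
Otherwise, as $G$ is triangle-free, its neighbours lie among three consecutive vertices. We may assume that the last of them is $p_k$, with $k\leq n-20$. In the bipartite complement of $G[\{v,p_k,\ldots,p_n\}]$, the vertex $v$ is adjacent to $p_{k+2},p_{k+4},\ldots$ but not to $p_k$. This contradicts Claim~1.

\medskip
For a co-path $P$, we can therefore define the trace of $v$ in the bipartite complement of $G[P\cup\{v\}]$, and Claim~1 holds. So does Claim~2, since by Claim~3 the set $P\cup\{v,w\}$ induces a bipartite graph. As $G$ is prime, every trace on a path or co-path with $n\geq N$ vertices is thus a parity class or a subset of $\{1,n\}$.

Extend the given path or co-path to a maximal one, $P$. No trace is $\{1\}$ or $\{n\}$. If no trace is $\{1,n\}$, then $P$ is a strip. Otherwise $P$ extends to a set $C$ that induces a cycle or the bipartite complement of an even cycle.

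Consider a vertex $u\notin C$. In the second case $u$ has neighbours on at most one side of $C$, and we pass to the bipartite complement. If $u$ has a neighbour on the cycle, then this neighbour is an inner vertex of some path $C-x$. So the trace of $u$ on $C-x$ is a parity class. Then $u$ has more than three neighbours on $C$, and the same conclusion holds for every $x$. Hence $C$ is even and $u$ is adjacent to exactly one whole side. Since $G$ is connected and is not a cycle, $C$ is a strip.

Finally, let $S=X\cup Y$ and $S'=X'\cup Y'$ be distinct strips, with their sides named in any order. Call two vertices of $S$ {\em consecutive} if they are so on the underlying path or cycle. If $|X\cap X'|\geq3$, then every vertex consecutive to a vertex of $X\cap X'$ distinguishes this set, and so lies in $Y'$. If $|X\cap X'|\geq4$, it follows that $|Y\cap Y'|\geq3$. Applying the same argument to both sides, we get $S\subseteq S'$, and by symmetry $S=S'$. So two sides of distinct strips share at most three vertices.

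If $S$ meets $S'$, there are consecutive vertices $v\in S\cap S'$ and $u\in S\setminus S'$, say with $v\in X\cap X'$. Choose $u'\in Y\setminus S'$ not consecutive to $v$, and $w\in X'\setminus S$. Neither $u$ nor $u'$ distinguishes $\{v,w\}$, and $w$ does not distinguish $\{u,u'\}$. But $v$ distinguishes $\{u,u'\}$, a contradiction.\qed
\end{proof}

\begin{theorem}\label{t-s123}
The class of $(K_3,S_{1,2,3})$-free graphs has bounded clique-width.
\end{theorem}
\begin{proof}
By Fact~1, it suffices to consider a prime graph $G$ in the class that is not a cycle. In each strip $S$ choose a vertex $x_S$, and on the other side choose a neighbour $y_S$ and a non-neighbour $y'_S$ of $x_S$. Delete all other vertices of the strips to obtain $G'$. By Lemma~\ref{l-strip}, the graph $G'$ is $(P_N,\cP_N)$-free. By Lemma~\ref{l-s123} and Theorem~\ref{t-free}, it has a rank-decomposition $T$ of width at most an absolute constant $k$.

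Replace each leaf $x_S$ by a rank-decomposition of $G[S]$ of width at most $4$, and remove the old leaves $y_S,y'_S$. A set cut off inside a strip has rank at most $6$ in $G$. Now consider an edge of $T$. Call $S$ {\em bad} if this edge separates $x_S$ from both $y_S$ and $y'_S$. The only vertex of $G'$ that distinguishes $\{y_S,y'_S\}$ is $x_S$. So the rows of $y_S$ and $y'_S$ sum to a unit vector, and at most $2k$ strips are bad.

For each bad strip, discard the side containing $y_S$. This lowers the rank of the new cut by at most $2k$ in total. Every remaining vertex of a strip has a chosen vertex from its own side of the strip on its own side of the old cut. So the remaining matrix arises from the old one by deleting and repeating rows and columns. Hence $G$ has rank-width at most $\max(3k,6)$.\qed
\end{proof}

\begin{lemma}\label{l-s113}
A $(K_3,P_1+S_{1,1,3})$-free $(r,r)$-array with $r\geq7$ contains $P_{r-1}$ or $\cP_{r-1}$.
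\end{lemma}
\begin{proof}
As there is no triangle, all columns are independent, and $a\nto c$ for any consecutive columns $a,b,c$. Suppose that $c\to a$. Then $c\nto b$ and $b\nto a$, again because there is no triangle. If $a\nto b$, we find $a^1+[c^2;a^3,a^4,a^5b^5c^t]$, where $t=6$ if $b\to c$ and $t=5$ otherwise. The case $b\nto c$ follows by reversal. If $a\to b\to c$, we find $c^4+[a^4;c^2,c^3,b^5a^1b^4]$. Hence columns $a$ and $c$ are anti-complete.

Classify the vertices of a column $x\in\{a,c\}$ by their adjacency to $b^2$ and $b^4$. The column contains vertices adjacent to:
\begin{itemize}
\item $b^2$ only, $b^4$ only, and neither, if $x\nto b$ and $b\nto x$;
\item $b^2$ only, $b^4$ only, and both, if $x\to b$ and $b\to x$;
\item $b^4$ only (two vertices), both, and neither, if $x\to b$ and $b\nto x$;
\item $b^2$ only (two vertices), both, and neither, if $x\nto b$ and $b\to x$.
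\end{itemize}
Any two different cases together give a $P_1+S_{1,1,3}$. So $a$ and $c$ fall under the same case, and there are three possibilities for the array.

First, suppose that all consecutive columns are unrelated by $\to$. If $b\to j$ for a column $b\geq2$ and some $j\geq b+3$, then we have $a^3+[b^1;a^1,c^1,j^5b^2a^2]$. So $[2,r]$ spans no chord and we obtain $P_{r-1}$.

Second, suppose that all consecutive columns are related in both directions. If $j>c$ and $c\to j$, then $b\nto j$, as there is no triangle. Also $a\to j$, because of $a^2+[b^2;a^1,a^3,c^1j^5c^2]$. Starting from $j-1\to j$, we see that the skeleton is complete bipartite, and we obtain $\cP_r$.

Third, suppose that the directions alternate. Choose columns with $a\to b\leftarrow c\to d\leftarrow e$. If $a\nto d$, we have $a^3+[b^3;a^1,a^2,c^1d^5c^4]$. If $b\to e$, we have $d^3+[e^5;b^1,b^2,b^3c^3d^4]$. Otherwise $a\nto e$, as there is no triangle, and we have $c^3+[d^2;a^2,e^2,c^1b^2c^2]$. So this case does not occur.\qed
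\end{proof}

\begin{lemma}\label{l-copath}
Let $H\in\{P_1+S_{1,1,3},P_1+P_2+P_3\}$. A $(\dia,H)$-free graph that contains $\cP_N$ is bipartite.
\end{lemma}
\begin{proof}
Let $v$ lie outside the co-path. For $i,j$ of the same parity with $i\geq2$ and $i+4\leq j\leq N-3$, the co-path contains $[p_j;p_{i-1},p_{i+1},p_{j+3}p_ip_{j-1}]$. This graph contains $P_2+P_3$, so $v$ has a neighbour in it. Taking $j=i+4$, we see that $v$ has a neighbour among any nine consecutive vertices. So $v$ has at least seven neighbours.

If $v$ has a neighbour on one side, then it has at most three on the other, as there is no diamond. So $v$ is anti-complete to one side. It is then adjacent to $p_i$ or $p_j$ for all $i,j$ as above on the other side, and so has at most five non-neighbours there. The vertices of the co-path also have at most five non-neighbours on one side. Two vertices with this property for the same side have two non-adjacent common neighbours, so they are non-adjacent.\qed
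\end{proof}

\begin{theorem}\label{t-s113}
The class of $(K_3,P_1+S_{1,1,3})$-free graphs has bounded clique-width.
\end{theorem}
\begin{proof}
Let $G$ be a connected graph in the class. The $(P_N,\cP_N)$-free graphs are covered by Lemma~\ref{l-s113} and Theorem~\ref{t-free}. Those containing $\cP_N$ are covered by Lemma~\ref{l-copath} and Fact~2.

So let $P=p_1\cdots p_n$ be an induced path with $n\geq N$. Suppose that $v\notin P$ is adjacent to an inner vertex $p_i$, say with $i\leq(n+1)/2$. If $v$ has a neighbour $p_j$ with $|i-j|\geq4$, take $[p_i;p_{i-1},p_{i+1},vp_jp_{j'}]$, where $|j-j'|=1$, and add a distant non-neighbour of $v$ on $P$. Otherwise, let $p_k$ be the last neighbour of $v$ and take $p_{k+5}+[p_k;v,p_{k-1},p_{k+1}p_{k+2}p_{k+3}]$. Both are contradictions.

So all inner vertices of such paths have degree $2$ in $G$. Taking $P$ maximal, we find that $G$ is a path or a cycle.\qed
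\end{proof}

\subsection{Gem-Free Graphs and Well-quasi-orderability}

A {\em window} consists of five consecutive columns, numbered $1,\ldots,5$. Its {\em code} records which of the pairs $13,24,35\,/\,14,25,15$ are chords. Reversal exchanges the first and third digits, and the fourth and fifth.

\begin{lemma}\label{l-table}
If no realisation of a window contains a gem, then up to reversal its code appears in Table~\ref{tab}.
\end{lemma}
\begin{proof}
Any four consecutive columns have $P_4$ as a realisation. Up to reversal, it is one of $1234$, $2134$, $2143$, $1324$, $2314$ and $3142$. So there is a gem if $13$, $14$ and $15$ are all chords. Up to reversal, the other codes missing from the table are the following, each shown with a gem.
\[
\begin{array}{lll}
010/011:\ (2;1543)\quad&010/111:\ (2;5143)\quad&110/010:\ (2;1345)\\
110/011:\ (2;5134)&110/110:\ (2;3145)&101/100:\ (3;2145)\\
101/110:\ (3;4125)&101/001:\ (3;2154)&111/000:\ (3;1245)\\
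111/001:\ (3;4215)&111/110:\ (3;1425)&111/100:\ (4;5312)
\end{array}
\]
This proves the lemma.\qed
\end{proof}

\begin{table}[ht]
\caption{Windows, with subgraphs found in their realisations. The symbol $\Diamond$ marks a diamond on the given vertices.}\label{tab}
\[
\begin{array}{c|l|c|c|c}
\mbox{code}&\mbox{chords}&P_5&P_2+P_3&\mbox{diamond or }P_1+2P_2\\\hline
000/000&&12345&12+345&1+23+45\\
000/100&14&32145&23+145&5+14+23\\
000/001&15&51234&15+234&4+15+23\\
000/110&14,25&14325&14+325&3+14+25\\
000/101&14,15&51432&23+415&\\
000/111&14,25,15&41523&&\Diamond1245\\\hline
100/000&13&21345&45+213&2+13+45\\
100/100&13,14&23145&&\Diamond1234\\
100/010&13,25&13452&13+254&4+13+25\\
100/001&13,15&23154&&\\
100/110&13,14,25&31452&25+314&\Diamond1234\\
100/011&13,25,15&43152&&\Diamond1235\\\hline
101/000&13,35&21354&&\\\hline
010/000&24&&&\\
010/100&24,14&&&\Diamond1234\\
010/110&24,14,25&&&\Diamond1234\\
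010/001&24,15&&15+243&3+15+24\\\hline
110/000&13,24&&13+245&\Diamond1234\\
110/100&13,24,14&&&\Diamond1234\\
110/001&13,24,15&&24+315&\Diamond1234
\end{array}
\]
\end{table}

\begin{theorem}\label{t-wqo}
The classes of $(\gem,P_5)$-free, $(\gem,P_1+P_4)$-free and $(\dia,P_1+2P_2)$-free graphs are labelled wqo.
\end{theorem}
\begin{proof}
All three classes are gem-free. By Theorem~\ref{t-free}, it suffices to show that none contains a $(12,12)$-array.

If $P_5$ is forbidden, every code has second digit $1$. Then some code starts with $111$, which contradicts Lemma~\ref{l-table}.

Suppose that $P_1+P_4$ is forbidden. The complement of an array is an array with complemented codes. So each code and its complement both appear in the table, up to reversal. This leaves $110/001$, $100/110$, $001/110$ and $011/001$, which must follow each other in this cyclic order. But $110/001$ and $100/110$ then disagree about one chord.

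In the last class the possible codes are $000/101$, $000/011$, $100/001$, $001/001$, $010/000$ and $101/000$. Suppose that a window $1,\ldots,5$ has code $010/000$ and is followed by two more columns. If the next code is $100/001$, we find $1+34+56$ or $5+16+34$. Otherwise the next two codes are $101/000$ and $010/000$, and we find $7+23+56$ or $3+27+56$.

So the first six windows have second digit $0$, and the second to fifth alternate between $000/101$ and $000/011$. When $000/011$ is followed by $000/101$, the chords $15$, $25$ and $26$ are present. Then the columns $1,2,5,6$ have the diamond as a realisation.\qed
\end{proof}

The next antichain is similar in spirit to the graphs of the Widdershins spiral studied in~\cite{BEV,Br}.

\begin{theorem}\label{t-anti}
The class of $(\gem,P_2+P_3)$-free graphs is not wqo.
\end{theorem}
\begin{proof}
For $n\geq3$, take independent sets $A=\{a_1,\ldots,a_n\}$ and $C=\{c_1,\ldots,c_n\}$ and a clique $B=\{b_1,\ldots,b_n\}$. Add the edges $a_ib_j$ and $b_ic_j$ for $i<j$, and the edges $a_ic_j$ for $i\leq j+1$. Obtain $G_n$ by adding to $A$ a vertex $a'_1$ with the neighbourhood of $a_1$, and to $C$ a vertex $c'_n$ with the neighbourhood of $c_n$. Exchanging $A$ with $C$ and reversing the indices gives an automorphism.

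The graphs $G_n[A\cup B]$ and $G_n[B\cup C]$ are $P_4$-free, and they contain the neighbourhoods of all vertices of $A\cup C$. The neighbourhood of $b_i$ consists of a subset of $A\cup B$ and a subset of $B\cup C$ that are complete to each other. So every neighbourhood is $P_4$-free, and $G_n$ is gem-free.

There is no $2P_2$ in $A\cup C$. The vertices anti-complete to an edge $a_ib_j$ are the $a_k$ with $k\geq j$ and the $c_l$ with $l\leq i-2$. These are independent, and the edges $b_ic_j$ are symmetric. The vertices anti-complete to $b_ib_j$, where $i<j$, are the $a_k$ with $k\geq j$ and the $c_l$ with $l\leq i$. Hence the only copies of $2P_2$ are $Q_i=b_ib_{i+1}+c_ia_{i+1}$, for $1\leq i<n$. No two share three vertices, so $G_n$ is $(P_2+P_3)$-free.

The sets $Q_i$ and $Q_{i+1}$ meet in $b_{i+1}$, and all other pairs are disjoint. So an embedding of $G_n$ in $G_{n'}$ may be assumed to map each $Q_i$ to $Q_{i+t}$, and hence each $b_i$ to $b_{i+t}$, for some $t\geq0$. Two vertices distinguish $\{b_j,b_{j+1}\}$ by being adjacent to $b_{j+1}$ only if $j=1$. Considering $a_1$ and $a'_1$, we get $t=0$. Symmetrically, $n+t=n'$. So the graphs $G_n$ form an antichain.\qed
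\end{proof}

\subsection{Diamond-Free Graphs and Clique-width}

A {\em word} in the names of some columns denotes a graph induced by vertices of these columns, chosen from successively later rows. The exception in the definition of an array never applies to a word.

\begin{theorem}\label{t-dia}
For $H\in\{P_1+P_5,P_1+P_2+P_3\}$, the class of $(\dia,H)$-free graphs has bounded clique-width.
\end{theorem}
\begin{proof}
Let $T$ consist of three cliques $\{a^s\}$, $\{b^s\}$, $\{c^s\}$, with $s\in[6]$, and the edges $a^sb^s$ and $b^sc^s$. Suppose that a graph in the class contains $T$, and extend the three cliques to maximal cliques. Any further vertex has at most one neighbour in each, so it is anti-complete to three rows $s,t,u$ of $T$. These rows contain $a^ta^sb^sb^uc^u$ and $c^tc^u+a^ta^sb^s$, which gives $H$. So the graph is a union of three cliques, and Fact~3 applies.

The graph $\cP_N$ contains $P_1+P_5$, and for $H=P_1+P_2+P_3$ the graphs containing $\cP_N$ are covered by Lemma~\ref{l-copath} and Fact~2. So it remains to consider $(\dia,H,T,\cP_N)$-free graphs. We apply Theorem~\ref{t-split} with $m=r=80$. Consider an array with $80$ columns and at least $80$ rows in such a graph $G$.

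\clm{1}{Every column is independent.}
Suppose that $a\to a$. By reversal we may assume that three more columns follow. A vertex with two neighbours in a clique is complete to it, so $a\nto b$ and $b\nto a$. If $a\to c$, then $c^3$ has a neighbour $b^s$ with $s\in\{2,3\}$, and $a^1,a^s,b^s,c^3$ induce a diamond. So $a\nto c$, and hence $c\nto a$.

Suppose that $b\nto b$. If $b\to c$, we have $b^3+a^4a^1b^1c^3b^2$ and $b^3+a^4a^5+b^1c^3b^2$. If $b\nto c$, we have $b^2+c^3b^3a^3a^1b^1$. We also have $b^1+a^4a^5+b^2c^2b^3$ if $c\to b$, or else $b^3+a^4a^5+b^1c^1c^2$ if $c\to c$, or else $b^3+b^2c^2+a^1b^1c^1$. So $b\to b$. Repeating the argument with $b$ in place of $a$ shows that $G$ contains $T$, a contradiction.

\clm{2}{There are columns $a,b,c,d,e$ such that $\to$ restricted to $\{a,b,c\}$ is the directed cycle $a\to c\to b\to a$, and $a\nto d$, $b\nto d$.}
Let $i<j<k$ be a triangle of the skeleton. If $j\to k$, then an edge between columns $i$ and $j$ and two later vertices of column $k$ induce a diamond. So $j\nto k$, and by reversal $i\nto j$. In particular, $i,j,k$ are consecutive.

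Both $S_{1,2,3}$ and $P_N$ contain $H$. So by Lemma~\ref{l-s123} there is a triangle $a,b,c$ among the columns $2,\ldots,78$. Then $a\to c$, $a\nto b$ and $b\nto c$. Moreover $a\nto d$, since $a,c,d$ is not a triangle, and $b\nto d$, since no realisation contains a diamond.

Suppose that $c\nto b$. Then we have $b^4+b^2c^2a^1c^3b^3$. We also have $b^2+b^tc^t+b^sc^sd^3$, where $\{s,t\}=\{1,3\}$ and $c^s$ is adjacent to $d^3$. So $c\to b$, and by reversal $b\to a$. Finally, $c\nto a$, as otherwise the word $cbaa$ is a diamond. This proves Claim~2.

\medskip
In particular, the array is not flat. Now let it have $2m+2$ rows, and let $U$ be a zone. Give the columns $a,c,b$ the second names $0,1,2$, taken modulo~$3$, so that $i\to i+1$. The word $00210$ is $P_2+P_3$ and the word $02101$ is $P_5$.

So each vertex of $U$ is complete to some $L_i$ and to some $R_j$, where $i,j\in\{0,1,2\}$. Its neighbourhood is $P_3$-free, so $i$ and $j$ are unique and $j\neq i+1$. Let $V_i$ consist of the vertices complete to $L_{i-1}\cup R_{i+1}$, and $T_i$ of those complete to $L_i\cup R_i$. These six sets partition $U$.

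\clm{3}{Each $V_i$ is independent, and $T_i$ is complete to $V_i$ and anti-complete to the other two sets $V_j$. No independent set meets all of $V_0,V_1,V_2$.}
Two vertices that are complete to the same $L_i$ or $R_i$ are non-adjacent. This proves the first sentence, except that $T_i$ is complete to $V_i$. For that, we may take $i=2$. A vertex of $V_2$ can serve as the letter $2$ in both words above, with the other letters taken from $L$ and $R$. So it is adjacent to every vertex of $T_2$.

Suppose that $v_0,v_1,v_2$ are independent, with $v_i\in V_i$. Choose $l_i\in L_i$ and $r_i,r'_i\in R_i$, with $r_2$ in an earlier row than $r_1$. Then we have $v_2+v_0l_2+r_2v_1r'_2$ and $v_2+r_2v_1l_0r_1v_0$. This proves Claim~3.

\clm{4}{The set $V_1\cup V_2$ contains a $2P_2$ in the two middle rows.}
Let $b_0,c_0,d_0$ be the vertices of columns $b,c,d$ in row $m+1$. Then $b_0\in V_2$ and $c_0\in V_1$ are adjacent. As $a\nto d$ and $b\nto d$, we have $c\to d$. So $d_0$ is complete to $L_1$ and is non-adjacent to $b_0$ and $c_0$. By Claim~3, we get $d_0\in V_2$.

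Since $c\to d$, the columns $c,d,e$ do not form a triangle, so $c\nto e$. In the two middle rows, column $e$ has a neighbour $e_0$ and a non-neighbour $e_1$ of $d_0$. They lie in the same one of the six sets, which therefore is not a set $T_i$ or $V_2$. It is not $V_0$, because $\{c_0,d_0,e_1\}$ is independent. So it is $V_1$, which implies that $b\nto e$. Hence $c_0b_0+e_0d_0$ is a $2P_2$.

\medskip
Write $X=V_1$, $Y=V_2$ and $W=V_0$, and write this $2P_2$ as $x_1y_1+x_2y_2$, with $x_1,x_2\in X$. The set $L_2$ is anti-complete to $X\cup Y$, while $L_1$ is complete to $Y$ and anti-complete to $X$. So the word $21$ in $L$ extends the $2P_2$ to a $P_1+P_5$. We may thus assume that $H=P_1+P_2+P_3$. Then $G[X\cup Y]$ is $(P_2+P_3)$-free.

We split $U$ at this $2P_2$, adapting the treatment of curious graphs in~\cite{DLP}. At most two vertices of $W$ are complete to $\{x_1,y_1\}$ or $\{x_2,y_2\}$. Set these aside, together with $x_1,x_2,y_1,y_2$. Each remaining vertex of $X\cup Y\cup W$ has one of the following neighbourhoods in the $2P_2$. For $W$ this follows from Claim~3.
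\[
\begin{array}{lll}
X^-:\ \{y_1,y_2\}\qquad&Y^-:\ \emptyset\qquad&W^-:\ \{x_1,x_2\}\\
X^+:\ \emptyset&Y^+:\ \{x_1,x_2\}\qquad&W^+:\ \{y_1,y_2\}
\end{array}
\]
As there is no diamond, the pairs $(W^-,Y^+)$ and $(X^-,W^+)$ are anti-complete. By Claim~3, the pairs $(W^-,X^+)$ and $(Y^-,W^+)$ are complete. The pairs $(Y^-,X^+)$ and $(X^-,Y^+)$ remain.

The edges between $X^+$ and $Y^-$ are anti-complete to $x_1y_1$, so they form a matching. For each such edge $xy$, the vertex $x$ is complete to $Y^+$ and $y$ is complete to $X^-$, as otherwise $xy$ is anti-complete to a $P_3$ through $x_1y_1$. If $y$ has a neighbour in $W^-$, put $x$ in a set $X^*$. Such an $x$ is anti-complete to $W^+$, as there is no diamond. Otherwise put $y$ in a set $Y^*$.

Let $Y^\circ$ consist of the vertices $y\in Y^+$ with a non-neighbour $x\in X^-$. Such a $y$ is complete to $W^+$ by Claim~3. It is anti-complete to $X^+$, because of the path $y_1xy_2$.

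Let $Z$ be the union of the five sets $X^-$, $X^*$, $Y^-\setminus Y^*$, $Y^\circ$ and $W^-$. Each of them is complete or anti-complete to each of $X^+\setminus X^*$, $Y^+\setminus Y^\circ$, $Y^*$, $W^+$, $T_0$, $T_1$ and $T_2$. Counting the six vertices set aside, we get $\rk(Z,U\setminus Z)\leq11$. Early copies of column $a$ lie in $W^-$ and late copies lie in $W^+$. So $U$ is $11$-split.\qed
\end{proof}

\subsection{Gem-Free Graphs and Clique-width}

\begin{lemma}\label{l-special}
A $(\gem,P_2+P_3)$-free $(m,20)$-array with $m\geq20$ has columns $a,b,c,d,e$ such that the only relations on $\{a,b,c\}$ are $a\to b$, $a\to c$, $b\to b$ and $b\to c$. Moreover, $b\nto d$ and $c\nto e$; if $a\nto d$ then $a\to e$; and if $c\nto d$ and $b\to e$ then $d\to e$.
\end{lemma}
\begin{proof}
By Table~\ref{tab}, the possible codes are $000/111$, $100/100$, $100/001$, $100/011$, $101/000$, $110/100$, the codes $010/{*}{*}0$, and their reversals.

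\clm{1}{There are columns $y,z,a,b,c,d,e$ among which $ac$ is the only chord of length $2$. Moreover, $z\nto c$ or $a\nto d$.}
Let $1,\ldots,5$ be a window followed by at least two more columns.

Suppose that its code is $101/000$. The next code shows that $26$ is not a chord. If $16$ is not a chord, then $12$ is anti-complete to a $P_3$ on $4,5,6$. If $16$ is a chord and $46$ is not, we have $45+216$. If both are chords, then the next code is $011/010$, and we have $(3;2164)$. This argument uses only one more column.

Suppose that its code is $110/100$. By the previous case, the next code is $100/001$ or $100/011$, so $26$ is a chord and $46$ is not. If $16$ is a chord, we have $(1;6243)$ or $(1;3624)$. Otherwise we have $(2;4136)$ if $36$ is a chord, and $56+314$ if it is not.

Finally, two consecutive codes $000/111$ give $(5;4126)$ or $(5;4162)$.

So some $a\in\{3,4,5,6\}$ starts a chord of length $2$, and the two columns on either side of $a$ do not. The codes show that $z\nto d$. If $a\to d$, then the window $a,\ldots,e$ has code $100/100$, so $a\nto e$ and $b\nto e$. If also $z\to c$, we have $de+zcb$ or $ze+bad$. This proves Claim~1.

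\medskip
Call two consecutive columns {\em matched} if no relation $\to$ holds within or between them. Two consecutive columns that are not matched contain a $P_3$ in any four rows. If they are also both independent, they contain a $P_4$.

\clm{2}{Let $i,j,k$ be consecutive columns with $i\nto k$. Then neither $i,j$ nor $j,k$ are matched. If $i\to i$ then $i\to j$, and if $k\to k$ then $j\to k$.}
If $i,j$ are matched, we have $i^tj^t+i^sj^sk^2$, where $\{s,t\}=\{1,2\}$ and $j^s$ is adjacent to $k^2$. If $i\to i$ and $i\nto j$, then $i^1i^2$ is anti-complete to a $P_3$ in later rows of columns $j,k$. The rest follows by reversal.

\medskip
Claim~2 applies to the triples $yza$, $zab$, $bcd$ and $cde$. Suppose that $b\nto b$.

Assume first that $a\to a$. Of $a^2,a^3$, let $u$ be the neighbour of $b^3$ and $u'$ the non-neighbour. Define $w,w'\in\{c^3,c^4\}$ in the same way. If $c\nto c$, we have $(u;b^3wu'w')$. If $c\to c$, then by Claim~1 and reversal we may assume that $z\nto c$. Since $z\to a$ by Claim~2, we have $(u;z^1u'wb^3)$. So $a\nto a$, and by reversal $c\nto c$.

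Now the pairs of columns $a,b$ and $b,c$ each contain a $P_4$. As there is no gem, $b\nto c$ and $a\nto b$. The pairs are not matched, so $c\to b$ and $b\to a$. As there is no gem, $c\nto a$. But then the word $aabca$ is $P_2+P_3$.

Hence $b\to b$, and Claim~2 gives $a\to b\to c$. If $a\to a$, then $z\to a$ and we have $(a^2;z^1a^3b^4b^3)$. So $a\nto a$. Next, $b\nto a$, because of $(b^3;a^1b^2b^1a^2)$. By reversal, $c\nto c$ and $c\nto b$. Also $c\nto a$, because of $b^2b^3+a^4c^1a^5$.

If $a\nto d$, then the window $a,\ldots,e$ has code $100/001$ or $100/011$, so $a\to e$. Finally, suppose that $c\nto d$, $b\to e$ and $d\nto e$. Then $e\nto e$ by Claim~2, and we have $c^1d^1+e^2b^1e^3$.\qed
\end{proof}

\begin{theorem}\label{t-gem}
The class of $(\gem,P_2+P_3)$-free graphs has bounded clique-width.
\end{theorem}
\begin{proof}
We apply Theorem~\ref{t-split} with $m=r=20$. By Lemma~\ref{l-special}, no $(20,20)$-array in the class is flat. Let $U$ be a zone of a $(42,20)$-array, and let $a,\ldots,e$ be the columns given by the lemma. The {\em type} of $v\in U$ is the pair $(\lambda,\rho)$, where $\lambda$ is the set of $x\in\{a,b,c\}$ such that $v$ is complete to $L_x$, and $\rho$ is defined in the same way from $R$.

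\clm{1}{The set $U$ is partitioned into sets $A,B,C,O,X,Y$, whose types are $(\emptyset,bc)$, $(ab,bc)$, $(ab,\emptyset)$, $(\emptyset,\emptyset)$, $(ab,ab)$ and $(bc,bc)$, respectively.}
The words $acac$ and $bcab$ are copies of $P_4$. So neither $\lambda$ nor $\rho$ contains both $a$ and $c$, and the type is not $(bc,ab)$. Neither set equals $\{b\}$, because of $(b^2;vb^4a^1c^3)$ and its copy in $R$.

The words $bcc$, $aab$ and $acc$ are copies of $P_3$, and they are anti-complete to later vertices of column $a$. So if $v$ has a neighbour in column $a$ of $L\cup R$, then it has a neighbour in every earlier copy of these words in $L$ or in $R$. Thus $a\in\lambda$ implies $\lambda=ab$, and $a\in\rho$ implies $\lambda=\rho=ab$. With the reversed statements, this proves Claim~1.

\medskip
Reversal exchanges $A$ with $C$ and $X$ with $Y$. Below, $l_x\in L_x$ and $r_x\in R_x$, where $r_a,r_b,r_c$ come from successively later rows.

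\clm{2}{The following statements and their reversals hold.}
\begin{enumerate}[(a)]
\item {\em The set $A\cup O$ is independent.}
\item {\em The set $X$ is complete to $A\cup B$ and anti-complete to $C$.}
\item {\em If $x\in A$ and $y\in C$ have a common neighbour $u\in B$, then they are adjacent.}
\item {\em Non-adjacent vertices of $B$ have the same neighbours in $C$. The neighbourhoods in $C$ of all vertices of $B$ are nested.}
\item {\em If $w\in O$ has a neighbour $u\in B$, then it has none in $X$, and all its neighbours in $B$ have the same neighbours in $C$.}
\end{enumerate}
For (a), note that an edge in $A\cup O$ is anti-complete to a $P_3$ in $L$. If (b) fails for $w\in X$ and a vertex $v$ in $A$, $B$ or $C$, then we have $(r_b;vr_cl_aw)$, $(r_b;vl_awr_a)$ or $(w;vl_ar_br_a)$, respectively. If (c) fails, we have $(u;xr_bl_by)$.

For (d), let $y\in C$ be adjacent to $u\in B$ and not to $u'\in B$. Then $uu'$ is an edge, because of $(l_a;yur_bu')$. So no $y'\in C$ is adjacent to $u'$ and not to $u$, because of $(l_a;yuu'y')$.

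For (e), a neighbour $p\in X$ of $w$ gives $(u;wpl_ar_c)$. If $w$ is adjacent to vertices $u,u'$ as in (d), we have $(u;wu'l_ay)$. This proves Claim~2.

\medskip
Let $a_0,\ldots,e_0$ be the vertices of columns $a,\ldots,e$ in row $m+1$. Then $a_0\in A$, $b_0\in B$ and $c_0\in C$, and the only edge among these three is $a_0c_0$. As $b\nto d$, Claim~1 gives $a\nto d$ and $c\nto d$. So $d_0$ is adjacent to $c_0$, and $d_0\in A$ by~(a). Lemma~\ref{l-special} now gives $a\to e$. Since $c\nto e$, Claim~1 gives $b\to e$, and then the lemma gives $d\to e$. So $b_0e_0+c_0d_0$ is a $2P_2$, and $e_0\in B\cup C$ by~(b).

Let $A^-=A\cap N(c_0)$ and $B^-=B\cap N(c_0)$, and let $A^+=A\setminus A^-$ and $B^+=B\setminus B^-$. Let $C^+$ consist of the vertices of $C$ with a neighbour in $B^+$, and let $C^-=C\setminus C^+$. By~(c), the set $B^-$ is anti-complete to $A^+$. By~(d), it is complete to $B^+\cup C^+$. We will use twice that a vertex with no neighbour in some end of each edge of a $2P_2$ is adjacent to both or neither of the other two ends.

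\clm{3}{Let $A^*$ consist of the vertices of $A^+$ with a neighbour in $C^-$. They all have the same neighbours in $B^+\cup C^+$ as $d_0$.}
Let $x\in A^*$ have a neighbour $y\in C^-$. Then $y$ is not adjacent to $d_0$, because of $b_0e_0+yd_0c_0$. So $xy+d_0c_0$ is a $2P_2$. The set $B^+\cup C^+$ is anti-complete to $\{y,c_0\}$, and Claim~3 follows.

\medskip
Let $B'=B^+\setminus N(b_0)$. By~(d), its vertices have the same neighbours in $A\cup C$ as $b_0$. Let $u\in B^+\setminus B'$. The edge $ub_0$ is anti-complete to at most one vertex of $A^-$, since two would form a $P_3$ with $c_0$. But $b_0$ has the two non-neighbours $a_0,d_0$ in $A^-$. As neighbourhoods are nested, $u$ has at most one non-neighbour in $A^-$, and this is the same vertex for all such $u$. So there is a set $A'\subseteq A^-$ that omits at most one vertex of $A^-$ and is complete to $B^+\setminus B'$.

\clm{4}{Let $C^*$ consist of the vertices of $C^+$ with a non-neighbour in $A'$. They all have the same neighbours in $A^+\cup B^+$.}
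Let $y\in C^*$ have a non-neighbour $x\in A'$. By~(c), the neighbours of $y$ in $B^+$ are non-adjacent to $x$, so they lie in $B'$. Hence $N(y)\cap B^+=B'$, and $yb_0+xc_0$ is a $2P_2$. The set $A^+$ is anti-complete to $\{x,c_0\}$, so $y$ has the same neighbours in $A^+$ as $b_0$. This proves Claim~4.

\medskip
Let $O^-$ consist of the vertices of $O$ with a neighbour in $B^-$, and put
\[Z=A^-\cup A^*\cup B^-\cup C^-\cup C^*\cup O^-.\]
We count the neighbourhoods in $U\setminus Z$ of the vertices of $Z$, using Claims~2--4. The set $O^-$ has no neighbours there. Each of $B^-$, $C^-$ and $C^*$ gives one neighbourhood. The set $A'$ gives at most two, according to adjacency to $B'$, and $A^-\setminus A'$ gives at most one. The vertices of $A^*$ repeat that of $d_0\in A^-$. So $\rk(Z,U\setminus Z)\leq6$. Early copies of column $b$ lie in $B^-$ and late copies lie in $B^+$. Hence $U$ is $6$-split.\qed
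\end{proof}

Theorems~\ref{t-s123}--\ref{t-gem} give parts (ii) and (iii) of Theorem~\ref{t-main}, whose proof is now complete.

\section{The Dichotomies for Bigenic Graph Classes}\label{s-con}

Two pairs of graphs are {\em equivalent} if one can be turned into the other by complementing both graphs and by exchanging $3P_1$ with $P_1+P_3$, any number of times. Equivalent pairs behave alike for both of our properties. The summaries in~\cite[Section~5]{DLP} and the result of~\cite{BBDJPP} cover every pair except for the open cases discussed in Section~\ref{s-intro}.

For well-quasi-ordering, four of the six open cases are treated in Theorem~\ref{t-main}(iii). The other two, $(\dia,P_1+P_4)$ and $(\gem,2P_2)$, define subclasses of classes shown there to be labelled wqo.

\begin{theorem}\label{t-all-wqo}
A bigenic class is wqo if and only if it is labelled wqo. This holds if and only if its defining pair is equivalent to a pair $(H_1,H_2)$ for which:
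\begin{enumerate}[(i)]
\item $H_1\ssi P_4$;
\item $H_1$ is edgeless and $H_2$ is complete;
\item $H_1\ssi P_1+P_3$ and $\overline{H_2}\ssi P_1+P_5$, $P_2+P_4$ or $P_6$;
\item $H_1\ssi 2P_1+P_2$ and $\overline{H_2}\ssi P_1+2P_2$ or $P_2+P_3$; or
\item $H_1\ssi P_1+P_4$ and $\overline{H_2}\ssi P_1+P_4$ or $P_5$.
\end{enumerate}
\end{theorem}

For clique-width, the five open cases are those of Theorem~\ref{t-main}(ii).

\begin{theorem}\label{t-all-cw}
A bigenic class has bounded clique-width if and only if its defining pair is equivalent to a pair $(H_1,H_2)$ for which:
\begin{enumerate}[(i)]
\item $H_1\ssi P_4$;
\item $H_1$ is edgeless and $H_2$ is complete;
\item $H_1\ssi P_1+P_3$ and $\overline{H_2}\ssi K_{1,3}+3P_1$, $K_{1,3}+P_2$, $P_1+S_{1,1,3}$ or $S_{1,2,3}$;
\item $H_1\ssi 2P_1+P_2$ and $\overline{H_2}\ssi 3P_1+P_2$, $P_1+P_2+P_3$ or $P_1+P_5$;
\item $H_1\ssi P_1+P_4$ and $\overline{H_2}\ssi P_1+P_4$, $P_2+P_3$ or $P_5$;
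\item $H_1,\overline{H_2}\ssi K_{1,3}$; or
\item $H_1,\overline{H_2}\ssi 2P_1+P_3$.
\end{enumerate}
\end{theorem}

Every pair in Theorem~\ref{t-all-wqo} also appears in Theorem~\ref{t-all-cw}, so Conjecture~\ref{c-f} holds for all bigenic classes. We have not proved it for larger finite sets of forbidden graphs. By Theorem~\ref{t-free}, any counterexample must contain $(m,r)$-arrays for all $m$ and $r$.

\end{document}
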